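# Besov algebras on Lie groups of polynomial growth by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Gallagher–Sire theorem that the bounded functions in a Besov space on a Lie group of polynomial growth form an algebra. The proof uses one telescoping sum, the ordinary Leibniz rule and Bernstein's inequality. It treats homogeneous and inhomogeneous spaces together, including integer smoothness and $p=1,\infty$. It also extends the homogeneous range from $0<s<1$ to $0<s<2$. An example on the motion group of the plane shows that the threshold $2$ is sharp.

## 1. Introduction

Let $G$ be a connected Lie group of polynomial growth, with its bi-invariant Haar measure. Let $X_1,\dots,X_\nu$ be left-invariant vector fields that generate its Lie algebra, and put $L=-\sum_i X_i^2$. For a word $I=(i_1,\dots,i_l)$, possibly empty, write $X^I=X_{i_1}\cdots X_{i_l}$ and $|I|=l$.

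Fix an even function $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1,\infty)$. Put $\psi(\lambda)=\chi(\lambda/4)-\chi(\lambda)$ and, for $j\in\mathbb Z$,
$$
S_j=\chi(4^{-j}L),\qquad \Delta_j=S_{j+1}-S_j=\psi(4^{-j}L).
$$
Note that $S_lS_k=S_k$ for $l>k$. Following [FMV, GS], define
$$
\|f\|_{B^s_{p,q}}=\|S_0f\|_p+\big\|(2^{js}\|\Delta_jf\|_p)_{j\ge0}\big\|_{\ell^q},
\qquad
\|f\|_{\dot B^s_{p,q}}=\big\|(2^{js}\|\Delta_jf\|_p)_{j\in\mathbb Z}\big\|_{\ell^q}.
$$
For either space $E$, the intersection $E\cap L^\infty$ consists of the bounded functions with $\|f\|_E<\infty$ (see also Remark 2).

**Theorem 1.** *Let $1\le p,q\le\infty$, and suppose that one of the following holds:*

* *(a) $E=B^s_{p,q}$ and $s>0$;*
* *(b) $E=\dot B^s_{p,q}$ and $0<s<2$;*
* *(c) $E=\dot B^s_{p,q}$, $s>0$, and $G$ is nilpotent.*

*Then $E\cap L^\infty$ is an algebra under pointwise multiplication, and*
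$$
\|fg\|_E\le C\big(\|f\|_E\|g\|_\infty+\|f\|_\infty\|g\|_E\big).
$$

### Previous results

The main theorem of Gallagher and Sire [GS, Theorem 1] is the algebra property in cases (a) and (b) for $0<s<1$, and in case (a) for $s\ge1$ and $1<p<\infty$. For $s<1$ they use a characterization by differences, due to Saloff-Coste [S]. For $s\ge 1$ they add the boundedness of local Riesz transforms, an induction on $s$, and bilinear interpolation at the integers. They also prove (a) and (c) on H-type groups, using the group Fourier transform [GS, Theorem 3]. Theorem 1 contains both results.

Feneuil [F] proved (a) on every unimodular Lie group. His proof combines heat-semigroup paraproducts, an equivalent norm in terms of the operators $X^I$, and complex interpolation of Besov spaces. The paraproduct method was extended to nonunimodular groups by Bruno, Peloso and Vallarino [BPV], and to filtered groups and exponents below $1$ by Calzi [C1, C2]. Bruno [Br] proved (c) for noncompact nilpotent groups, also with semigroup paraproducts, and Bui [Bu] obtained weighted versions. These papers cover further spaces and settings that we do not consider.

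### What is new

The main contribution is the proof in Section 2. It works directly from the definition of the norms. It needs no equivalent norm, Riesz transform, interpolation, induction on $s$, or splitting into paraproducts and a remainder. There is only one type of term to estimate. The only non-elementary input is the classical Gaussian bound for the heat kernel and its derivatives, which is also the starting point of [F] and [Br]. Section 3 derives from that bound all the linear facts we use.

To my knowledge, case (b) with $1\le s<2$ is new for general groups of polynomial growth. So is the following result, which shows that (b) fails for every $s>2$ when $p<\infty$, and also for $s=2$ when $p<\infty=q$.

**Theorem 2.** *Let $G=\mathbb R^2\rtimes\mathbb T$ be the motion group of the plane, with $X_1=\partial_\theta$ and $X_2=\cos\theta\,\partial_x+\sin\theta\,\partial_y$. Let $1\le p<\infty$. There is a bounded function $f$ that belongs to $\dot B^2_{p,\infty}$ and to every $\dot B^s_{p,q}$ with $s>2$, but whose square belongs to no $\dot B^s_{p,q}$ with $s>0$.*

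Two ideas are borrowed. Telescoping a nonlinear expression, and using derivative bounds in place of spectral localization, is Meyer's device on $\mathbb R^n$ [M]. Applying the operator to a product of spectrally localized functions appears in the work of Iwabuchi, Matsuyama and Taniguchi [IMT]. They combine it with Bony's decomposition to treat the Dirichlet Laplacian on domains for $0<s<2$.

## 2. Proof of Theorem 1

Let $C_b^\infty$ be the algebra of smooth functions $u$ such that every $X^Iu$ is bounded. For $\varphi\in C_c^\infty(\mathbb R)$ and $t>0$, the operator $\varphi(tL)$ is convolution with an integrable kernel. It therefore acts on every $L^r$, $1\le r\le\infty$, with the usual composition rule. For $u\in L^r$ we have the following standard facts, which are proved in Section 3.

* **(L1)** *Bernstein's inequality.* We have $\|X^I\varphi(tL)u\|_r\le C_{I,\varphi}\,t^{-|I|/2}\|u\|_r$, provided that
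$$
t\le1,\quad\text{or}\quad |I|\le1,\quad\text{or}\quad G\text{ is nilpotent}. \tag{$*$}
$$
* **(L2)** We have $\varphi(tL)u\in C_b^\infty$ and $L\varphi(tL)u=t^{-1}\tilde\varphi(tL)u$, where $\tilde\varphi(\lambda)=\lambda\varphi(\lambda)$. If $u\in C_b^\infty$, this also equals $\varphi(tL)Lu$.
* **(L3)** $S_ku\to u$ in the sense of distributions as $k\to+\infty$.

Implicit constants below do not depend on the functions or on the indices $j,k,n$.

**Lemma.** *Let $m\ge1$ and $k$ be integers. Assume that $k\ge0$, or $m=1$, or $G$ is nilpotent. If $u,v\in L^\infty$ are fixed by $S_{k+2}$, then for all $j\in\mathbb Z$ and $1\le p\le\infty$,*
$$
\|\Delta_j(uv)\|_p\lesssim \min\big(1,4^{m(k-j)}\big)\,\|u\|_p\|v\|_\infty .
$$

*Proof.* The bound with the factor $1$ is (L1) with $I$ empty. For the other bound, we first show that
$$
\|L^m(uv)\|_p\lesssim 4^{mk}\|u\|_p\|v\|_\infty. \tag{1}
$$
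By the Leibniz rule, $L^m(uv)$ is a finite sum of terms $\pm X^Iu\,X^Jv$ with $|I|+|J|=2m$. If $k\ge0$ or $G$ is nilpotent, (L1) applied to $u=S_{k+2}u$ and $v=S_{k+2}v$ gives
$$
\|X^Iu\|_p\lesssim2^{k|I|}\|u\|_p,\qquad \|X^Jv\|_\infty\lesssim2^{k|J|}\|v\|_\infty,
$$
and (1) follows. If $m=1$, write instead
$$
L(uv)=(Lu)v+u\,Lv-2\sum_iX_iu\,X_iv .
$$
By (L2) and the case $|I|\le1$ of (L1), each $L$ on the right costs a factor $C4^k$ and each $X_i$ a factor $C2^k$, for every $k\in\mathbb Z$. This gives (1) again.

Since $\psi$ vanishes near $0$, the function $\psi_m(\lambda)=\lambda^{-m}\psi(\lambda)$ lies in $C_c^\infty(\mathbb R)$. By (L2),
$$
\Delta_jw=4^{-mj}\,\psi_m(4^{-j}L)\,L^mw\qquad(w\in C_b^\infty). \tag{2}
$$
Take $w=uv$ and apply (L1) and (1). ∎

*Proof of Theorem 1.* Fix an integer $m>s/2$, taking $m=1$ in case (b). Let $f,g\in E\cap L^\infty$, and put
$$
a_k=2^{ks}\big(\|\Delta_kf\|_p\|g\|_\infty+\|f\|_\infty\|\Delta_kg\|_p\big),
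\qquad
c_l=2^{ls}\min(1,4^{-ml}).
$$
Since $0<s<2m$, we have $c\in\ell^1(\mathbb Z)$. In what follows, $n\ge0$ in case (a), and $n\in\mathbb Z$ in cases (b) and (c).

Since $s>0$, the series $\sum_{k\ge n}\|\Delta_kf\|_p$ converges. By (L3),
$$
f-S_nf=\sum_{k\ge n}\Delta_kf\quad\text{in }L^p, \tag{3}
$$
and likewise for $g$. Hence $fg-S_nf\,S_ng=(f-S_nf)g+S_nf\,(g-S_ng)$ tends to $0$ in $L^p$ as $n\to+\infty$. Telescoping therefore gives
$$
fg-S_nf\,S_ng=\sum_{k\ge n}\big(\Delta_kf\;S_{k+1}g+\Delta_kg\;S_kf\big)\quad\text{in }L^p .
$$
All four factors in the $k$-th term are fixed by $S_{k+2}$, and the operators $S_k$ are uniformly bounded on $L^\infty$. So the Lemma yields
$$
2^{js}\big\|\Delta_j(fg-S_nf\,S_ng)\big\|_p\lesssim\sum_{k\ge n}c_{j-k}\,a_k . \tag{4}
$$
By Young's inequality $\ell^1*\ell^q\subset\ell^q$, the $\ell^q$ norm in $j$ of the right side is at most $C(\|f\|_E\|g\|_\infty+\|f\|_\infty\|g\|_E)$. It remains to deal with the lowest frequencies.

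*Case (a).* Take $n=0$. The Lemma with $k=0$ gives
$$
2^{js}\|\Delta_j(S_0f\,S_0g)\|_p\lesssim c_j\|S_0f\|_p\|g\|_\infty,
$$
and $c\in\ell^q$. Also $\|S_0(fg)\|_p\lesssim\|f\|_p\|g\|_\infty\lesssim\|f\|_E\|g\|_\infty$ by (3). This proves (a).

*Cases (b) and (c).* The Lemma with $p=\infty$ and $k=n$ gives
$$
\|\Delta_j(S_nf\,S_ng)\|_\infty\lesssim4^{m(n-j)}\|f\|_\infty\|g\|_\infty .
$$
So for fixed $j$, the function $\Delta_j(fg-S_nf\,S_ng)$ tends uniformly to $\Delta_j(fg)$ as $n\to-\infty$. By Fatou's lemma (or directly, if $p=\infty$), inequality (4) becomes
$$
2^{js}\|\Delta_j(fg)\|_p\lesssim\sum_{k\in\mathbb Z}c_{j-k}\,a_k . \tag{5}
$$
Young's inequality finishes the proof. ∎

**Remark 1 (other exponents).** Let $1/p=1/p_1+1/p_2=1/p_3+1/p_4$, with all exponents in $[1,\infty]$. Using Hölder's inequality with these exponents, the same proof gives
$$
\|fg\|_{B^s_{p,q}}\lesssim\|f\|_{B^s_{p_1,q}}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{B^s_{p_4,q}},
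$$
and the homogeneous analogue in cases (b) and (c). Here $f$ and $g$ need not be bounded. In the last step one uses that $\|S_nf\|_\infty\lesssim\|S_0f\|_\infty<\infty$ for $n<0$, and likewise for $g$.

**Remark 2 (completions).** Homogeneous spaces are sometimes defined by completion. If $q<\infty$, every bounded $f$ with finite seminorm is the limit in that seminorm of the smooth functions $S_nf-S_{-n}f$, so it belongs to the completion. If $q=\infty$, this approximation holds exactly when $2^{js}\|\Delta_jf\|_p\to0$ as $|j|\to\infty$. By (5), that smaller class is also closed under products.

## 3. The linear facts

Facts (L1)–(L3) belong to the standard Littlewood–Paley theory on $G$; see [FMV]. We prove them here so that the whole argument rests on a single cited estimate. The method is that of Dixmier and Hulanicki [D, H].

Let $|x|$ be the Carnot–Carathéodory distance from $x$ to the identity, and let $V(r)$ be the volume of a ball of radius $r$. The group is doubling, so there is $\kappa$ with $V(Rr)\lesssim R^\kappa V(r)$ for $R\ge1$ and $r>0$. Write $(u*K)(x)=\int u(y)K(y^{-1}x)\,dy$, so that $X^I(u*K)=u*X^IK$.

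The heat kernel, defined by $e^{-tL}u=u*h_t$, is smooth, positive and symmetric: $h_t(x^{-1})=h_t(x)$. The estimate we cite is that, under condition $(*)$,
$$
|X^Ih_t(x)|\le C_I\,t^{-|I|/2}\,V(\sqrt t)^{-1}\exp\big(-|x|^2/(C_It)\big). \tag{6}
$$
For $t\le1$, see [VSC, Chapters V and VIII]; it is stated in this form in [F, §2.2]. For $|I|\le1$, see [S] and [VSC, §VIII.2]. For nilpotent groups, see [VSC, §IV.4].

Integrating (6) over dyadic annuli and using doubling, we obtain
$$
\|X^Ih_t\|_1\lesssim t^{-|I|/2}\ \text{ under }(*),\qquad
\|h_t\|_2\lesssim V(\sqrt t)^{-1/2},\qquad
\int h_t(x)\,e^{|x|/\sqrt t}\,dx\le M. \tag{7}
$$
The last two bounds hold for all $t>0$, and all constants are independent of $t$.

*Proof of (L1).* Put $P=e^{-tL}$. The function $y^{-2}\varphi(-\log y)$ is smooth on $(0,\infty)$ and vanishes near $0$. So it agrees on $(0,1]$ with a smooth $2\pi$-periodic function $\sum_nb_ne^{iny}$, whose coefficients $b_n$ decrease rapidly. By the spectral theorem,
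$$
\varphi(tL)=\sum_{n\in\mathbb Z}b_n\,e^{inP}P^2 .
$$
The operator $e^{inP}P$ has kernel
$$
\rho_n=e^{inP}h_t=\sum_{l\ge0}\frac{(in)^l}{l!}\,h_t^{*(l+1)} .
$$
Since $e^{inP}$ is unitary, $\|\rho_n\|_2=\|h_t\|_2$. Since the weight $e^{|x|/\sqrt t}$ is submultiplicative, (7) gives $\int|\rho_n|\,e^{|x|/\sqrt t}\,dx\le Me^{M|n|}$.

Take $R=1+M|n|$. Use the Cauchy–Schwarz inequality on the ball $|x|<R\sqrt t$, and the weighted bound outside it. This gives
$$
\|\rho_n\|_1\le V(R\sqrt t)^{1/2}\|h_t\|_2+e^{-R}Me^{M|n|}\lesssim(1+|n|)^{\kappa/2}.
$$
Hence $\rho=\sum_nb_n\rho_n$ satisfies $\|\rho\|_1\le C_\varphi$, uniformly in $t$. The kernel of $\varphi(tL)$ is $K=\rho*h_t$, and $X^IK=\rho*X^Ih_t$. Now (7) and Young's inequality give (L1).

*Proof of (L2).* Every $X^Ih_t$ lies in $L^1\cap L^\infty$, even without $(*)$, because $X^Ih_t=h_{t-1}*X^Ih_1$ for $t>1$. The same is then true of every $X^IK$, so $u*K\in C_b^\infty$. The identity $L\varphi(tL)=t^{-1}\tilde\varphi(tL)$ on $L^2$ says that $t^{-1}\tilde\varphi(tL)$ has kernel $LK$. It therefore holds on every $L^r$.

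By construction, $K$ is an $L^1$ limit of linear combinations of heat kernels, so it is symmetric. The same applies to $LK$, with $\tilde\varphi$ in place of $\varphi$. For $u\in C_b^\infty$, integration by parts gives
$$
\varphi(tL)Lu(x)=\int(Lu)(xy)\,K(y)\,dy=\int u(xy)\,LK(y)\,dy=t^{-1}\tilde\varphi(tL)u(x).
$$
This is justified because $\int X_iw=0$ whenever $w$ is smooth and $w,X_iw\in L^1$.

*Proof of (L3).* Let $\zeta\in C_c^\infty(G)$, and let $r'$ be the exponent conjugate to $r$. By the spectral theorem, $S_k\zeta\to\zeta$ in $L^2$. By (2) and (L1), $\|\Delta_k\zeta\|_{r'}\lesssim4^{-k}\|L\zeta\|_{r'}$. So $S_k\zeta$ is Cauchy in $L^{r'}$, and it converges to $\zeta$ there too. By symmetry of the kernel, $\int(S_ku)\zeta=\int u\,S_k\zeta\to\int u\zeta$. ∎

## 4. Sharpness: proof of Theorem 2

This section is not needed for Theorem 1. The motion group has quadratic volume growth and Haar measure $dx\,dy\,d\theta$. The fields $X_1$, $X_2$ and $[X_1,X_2]$ span its Lie algebra.

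**Two identities.** Put $D=\partial_x^2+\partial_y^2$. For a smooth function $F=F(x,y)$, define functions on $G$ by
$$
AF=X_2^2F-\tfrac12DF,\qquad
Q(F)=(X_2F)^2-\tfrac12(F_x^2+F_y^2),\qquad
TF=F+\tfrac14AF .
$$
As functions of $\theta$, both $AF$ and $Q(F)$ are linear combinations of $\cos2\theta$ and $\sin2\theta$. So $-X_1^2$ multiplies them by $4$. Also $A(F^2)=2F\,AF+2Q(F)$. It follows that
$$
LTF=-\tfrac12DF-\tfrac14X_2^2AF, \tag{8}
$$
$$
T(F^2)-(TF)^2=\tfrac12Q(F)-\tfrac1{16}(AF)^2. \tag{9}
$$
The term $DF$ in (8) does not depend on $\theta$. Hence, for $m\ge2$, the function $L^mTF$ is a combination of derivatives of $F$ of order at least $4$, with coefficients that are trigonometric polynomials in $\theta$.

**The function.** Fix a real, nonzero $\eta\in C_c^\infty(\mathbb R^2)$. For $n\ge0$, let $F_n$ be a sum of $\lceil4^{n(p-1)}\rceil$ translates of $\eta(2^{-n}\,\cdot\,)$. Place the supports of all these translates, over all $n$, at mutual distance at least $1$. Put
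$$
F=\sum_{n\ge0}F_n,\qquad f=TF\in C_b^\infty .
$$
By scaling, $\|\partial^\alpha F_n\|_p\lesssim2^{n(2-|\alpha|)}$. Thus $\|TF_n\|_p\lesssim4^n$, and $\|L^mTF_n\|_p\lesssim4^{-n}$ for each $m\ge2$. The series $f=\sum_nTF_n$ converges pointwise and boundedly, so $\Delta_j$ may be applied term by term. By (L1) and (2),
$$
\|\Delta_jf\|_p\lesssim\sum_{n\ge0}\min\big(4^n,\,4^{-mj-n}\big).
$$
For $j\le0$, the choice $m=2$ gives $\|\Delta_jf\|_p\lesssim4^{-j}$. For $j\ge0$, we get $\|\Delta_jf\|_p\lesssim4^{-mj}$ for each $m\ge2$. So $f$ belongs to $\dot B^2_{p,\infty}$ and to every $\dot B^s_{p,q}$ with $s>2$. The same holds for $T(F^2)$, since $F^2$ is built from $\eta^2$ in the same way.

**Its square.** Write $Q=Q(F)=\sum_nQ(F_n)\in C_b^\infty$. Since $\eta$ is real and nonconstant, $Q(\eta)$ is not identically zero. Scaling therefore gives
$$
\|Q(F_n)\|_p\asymp1,\qquad \|(AF_n)^2\|_p+\|X_2^2Q(F_n)\|_p\lesssim4^{-n}.
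$$
The supports are disjoint and $p<\infty$, so $Q\notin L^p$. On the other hand, $(AF)^2$ and $(L-4)Q=-X_2^2Q$ lie in $L^p$.

The function $\varphi(\lambda)=\chi(\lambda)/(\lambda-4)$ lies in $C_c^\infty(\mathbb R)$. By (L1) and (L2), $S_0Q=\varphi(L)(L-4)Q\in L^p$. Consequently
$$
(1-S_0)Q\notin L^p .
$$

Suppose that $f^2\in\dot B^s_{p,q}$ for some $s>0$. By (3), both $(1-S_0)f^2$ and $(1-S_0)T(F^2)$ lie in $L^p$. Applying $1-S_0$ to (9) then gives $(1-S_0)Q\in L^p$, a contradiction. ∎

We make no claim about the remaining endpoint $s=2$, $q<\infty$.
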